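# The asymptotic structure of repeated quantum measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-time behaviour of the quantum trajectories of an arbitrary finite-dimensional instrument, without assuming irreducibility, perfect detection, purification or finitely many outcomes. Each sector carries a C\*-algebra and a compact group of its automorphisms. The conditional state approaches, exponentially fast, a time-independent random state of this algebra, stored in an error-correcting code that moves with the record. We deduce a classification of all invariant measures. We prove that a stable quantum filter is always exponentially stable and has a spectral gap. Stability is equivalent to the feasibility of one semidefinite program and is decidable in polynomial time. For inefficient homodyne detection it is equivalent to detectability.

## 1. Introduction

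When a quantum system is measured repeatedly, some information about its initial state is revealed, some is destroyed, and some survives. Benoist, Greggio and Pellegrini [BGP] proved that every instrument with finitely many outcomes selects a *sector* exponentially fast. Their theorem does not describe the state inside the sector. That description is needed to answer two basic questions. Can the current state be estimated from the record alone (*filter stability*)? What are the invariant measures of the trajectory?

The best previous answers known to us are the following.

* **Perfect measurements** (one Kraus operator per outcome). Maassen and Kümmerer [MK] proved that trajectories purify unless there are dark subspaces. Under purification and irreducibility, the invariant measure is unique and exponentially attracting [BFPP], and there is a spectral gap [BHP]. Rates of purification and stability are given in [BAGG]. Benoist, Pellegrini and Szczepanek [BPS] classified the invariant measures of irreducible perfect instruments.
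* **Imperfect measurements.** For irreducible instruments with finitely many outcomes, Amini, Benoist, Bompais and Pellegrini [ABBP] proved that the filter is stable if and only if normalized products of the instrument maps accumulate at a rank-one map. They deduced uniqueness of the invariant measure in that case. They obtain no rate, and point out that one is needed for further limit theorems. Rates are known under a Doeblin condition [HP]. In continuous time, see [vH1] for the role of observability and [APR] for the submartingale property of the fidelity.
* **Classical hidden Markov chains.** For irreducible chains, Chigansky and van Handel [CvH] solved Blackwell's problem: the filter is uniquely ergodic if and only if the rank-one condition of Kochman and Reeds [KR] holds.

We treat all finite-dimensional instruments. Theorem A is a structure theorem with an exponential rate. Theorem B classifies the invariant measures. Theorem C characterizes stability and supplies the missing rate and spectral gap. Theorem D gives a polynomial-time test, which to our knowledge is new even for purification and for the Kochman–Reeds condition. The constants in our exponential bounds are not explicit.

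The proof studies elements of minimal rank in the closed semigroup generated by the instrument, a classical device for compact semigroups. We borrow sectors from [BGP], the use of exterior powers from [BFPP], and the idea of indexing ergodic measures by group orbits from [BPS].

## 2. Setting and results

### Instruments

We work in the Schrödinger picture, and CP means completely positive. Let $\mathcal D$ be the set of states in $M_d$. We write $\|\cdot\|$ for the trace norm and for the norm it induces on linear maps. For a linear map $A$ defined on $M_d$, put $\langle A\rangle=\operatorname{tr}A(1)/d$. Then $|\langle A\rangle|\le\|A\|$, and $\|A\|\le d\langle A\rangle$ if $A$ is CP. The constants $C,c>0$ depend only on the instrument and may change from line to line.

An *instrument* is a measurable family $(T_y)$ of CP maps on $M_d$, indexed by a $\sigma$-finite measure space, such that $\Phi=\int T_y\,dy$ preserves the trace. We rescale $T_y$ and the measure, and identify each outcome with its map. An instrument thus becomes a probability measure $\mu$ on the compact set $\{T\text{ CP}:\langle T\rangle=1\}$, with mean $\Phi$. This does not change the trajectories.

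The *record* is the sequence $(T_n)_{n\ge1}$, and $W_n=T_n\cdots T_1$. An integral with no measure indicated is taken against $\mu^{\otimes\mathbb N}$. Thus
$$\int W_n=\Phi^n,\qquad \int\|W_n\|\le d. \tag{1}$$
For $\rho\in\mathcal D$, the law $\mathbb P_\rho$ of the record has density $\operatorname{tr}W_n\rho$ on the first $n$ outcomes. Put $\mathbb P=\mathbb P_{1/d}$. The *trajectory* $\rho_n=W_n\rho/\operatorname{tr}W_n\rho$ is a Feller Markov chain under $\mathbb P_\rho$, and we denote its kernel by $\Pi$. For another state $\hat\rho$, we define $\hat\rho_n$ by the same formula and from the same record.

Let $S$ be the closure of
$$\{tT_n\cdots T_1:\ t\ge0,\ n\ge0,\ T_i\in\operatorname{supp}\mu\}.$$
It is a cone and a semigroup of CP maps.

### Encodings and sectors

By an *algebra* we mean $\mathcal N=\bigoplus_jM_{k_j}$ with its standard trace. Its set of states is $\mathcal D(\mathcal N)$. An *encoding* of $\mathcal N$ is a trace-preserving CP map $J$ from $\mathcal N$ to another algebra such that $\|Jx\|=\|x\|$ for Hermitian $x$. By Lemma 1, encodings are exactly the reversible channels. An encoding $J:\mathcal N\to M_d$ is *dark* if $WJ$ is a nonnegative multiple of an encoding for every $W\in S$. Information stored by a dark encoding is neither revealed nor damaged by the measurement.

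We use two standard facts about channels ([Wo, Chapter 6], [BN], [CP]).

**(F1)** The fixed points of a channel form the range of an encoding.

**(F2)** Let $P$ be the projection onto the span of the supports of the $\Phi$-invariant states. Then $\operatorname{tr}[(1-P)\Phi^n(1)]\le Ce^{-cn}$. There is an orthogonal decomposition $\operatorname{ran}P=\bigoplus_i\mathcal H_i$ such that each $B(\mathcal H_i)$ is $\Phi$-invariant and contains exactly one invariant state $\pi_i$. This state is faithful on $\mathcal H_i$.

Following [BGP], a *sector* $\alpha$ is an equivalence class of indices for the relation $\mathbb P_{\pi_i}=\mathbb P_{\pi_j}$. Put $\mathcal K_\alpha=\bigoplus_{i\in\alpha}\mathcal H_i$, and let $P_\alpha$ be the projection onto it.

### Results

**Theorem A (structure).** *For each sector $\alpha$ there are an algebra $\mathcal N_\alpha$, a compact group $G_\alpha$ of $*$-automorphisms of $\mathcal N_\alpha$, and a nonempty compact set $\mathcal J_\alpha$ of dark encodings $\mathcal N_\alpha\to B(\mathcal K_\alpha)$ with the following properties.*

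1. *For $J\in\mathcal J_\alpha$, the closure of $SJ$ is $\mathbb R_+\mathcal J_\alpha$. An automorphism $g$ satisfies $Jg\in\mathcal J_\alpha$ if and only if $g\in G_\alpha$.*
2. *Every algebra that has a dark encoding in $B(\mathcal K_\alpha)$ has an encoding in $\mathcal N_\alpha$. This determines $\mathcal N_\alpha$ up to isomorphism.*
3. *There are a sector $\Gamma$ and a CP map $R:M_d\to\mathcal N_\Gamma$, both functions of the record, and encodings $J_n\in\bigcup_\alpha\mathcal J_\alpha$, functions of the first $n$ outcomes, such that*
$$\mathbb P(J_n\notin\mathcal J_\Gamma)+\mathbb E\left\|\frac{W_n}{\langle W_n\rangle}-J_nR\right\|\le Ce^{-cn}. \tag{2}$$
*For every $\rho\in\mathcal D$ we have $d\mathbb P_\rho/d\mathbb P=\operatorname{tr}R\rho$, and*
$$\mathbb E_\rho\|\rho_n-J_n\xi^\rho\|\le Ce^{-cn},\qquad\text{where }\ \xi^\rho=\frac{R\rho}{\operatorname{tr}R\rho}. \tag{3}$$

Here elements of $\mathcal J_\alpha$ are extended by zero to $\mathcal N_\beta$ for $\beta\ne\alpha$. By the Borel–Cantelli lemma, the convergence is also almost surely exponential. Note that $\Gamma$, $R$ and $J_n$ do not depend on $\rho$. Thus $\mathcal N_\alpha$ describes exactly the memory that survives in the sector $\alpha$.

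**Theorem B (invariant measures).** *The Markov chain on $\mathcal J_\alpha$ that moves from $J$ to $TJ/\|TJ\|$ with probability $\|TJ\|\,\mu(dT)$ has a unique invariant probability $\chi_\alpha$. For $\xi\in\mathcal D(\mathcal N_\alpha)$, let $\nu_\xi$ be the image of $\chi_\alpha$ under $J\mapsto J\xi$. Then $\xi\mapsto\nu_\xi$ induces a bijection*
$$\bigsqcup_\alpha\mathcal D(\mathcal N_\alpha)/G_\alpha\ \longrightarrow\ \{\text{ergodic invariant probabilities of }\Pi\}.$$
*Every invariant probability is a unique mixture of these. For every $\rho$, the empirical measure $\frac1N\sum_{n<N}\delta_{\rho_n}$ converges weakly to $\nu_{\xi^\rho}$, $\mathbb P_\rho$-almost surely.*

Two states $\rho,\sigma$ form a *dark pair* if $\mathbb P_\rho=\mathbb P_\sigma$ and, almost surely, $\rho_n$ and $\sigma_n$ have orthogonal supports for all $n$.

The *Kraus space* of a CP map is the linear span of its Kraus operators. We need two further spaces.

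* $\mathcal O$ is the smallest real subspace of $M_d$ that contains $1$ and is invariant under the duals $T^*$ of all $T\in\operatorname{supp}\mu$. This is the observable space, as in [vH1].
* $\mathcal C$ is the smallest complex subspace that contains $1$ and is invariant under $Z\mapsto K^*ZK'$ whenever $K,K'$ lie in the Kraus space of the same $T\in\operatorname{supp}\mu$. This is a confusability space in the sense of [DSW].

Regard $M_d$ as a Hilbert space with the Hilbert–Schmidt product. Let $\mathsf V$ be the real span of the self-adjoint operators $Z\mapsto oZo'$ with $o,o'\in\mathcal O$. Let $\Omega$ be the operator $Z\mapsto(\operatorname{tr}Z)1$.

**Theorem C (stability).** *The following are equivalent.*

* **(a)** *$\mathcal N_\alpha=\mathbb C$ for every $\alpha$.*
* **(b)** *The filter is stable: $\|\rho_n-\hat\rho_n\|\to0$ in $\mathbb P_\rho$-probability for all $\rho$ and all faithful $\hat\rho$.*
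* **(c)** *$\mathbb E_\rho\|\rho_n-\hat\rho_n\|\le C\lambda e^{-cn}$ whenever $\rho\le\lambda\hat\rho$.*
* **(d)** *There is no dark pair.*
* **(e)** *There is $M\in\mathsf V$ with $\operatorname{ran}M\subset\mathcal C$ and $M-\Omega$ positive semidefinite.*
* **(f)** *$\Pi$ has finitely many ergodic invariant probabilities.*
* **(g)** *$\Pi$ has essential spectral radius less than $1$ on the Hölder space $C^{1/2}(\mathcal D)$.*

*Moreover, $\Pi$ has a unique invariant probability $\nu$ if and only if these conditions hold and $\Phi$ has a unique invariant state. In that case, with $q$ the period of $\Phi$,*
$$\Big\|\frac1q\sum_{j<q}\Pi^{n+j}f-\nu(f)\Big\|_{C^{1/2}}\le Ce^{-cn}\|f\|_{C^{1/2}}. \tag{4}$$

**Theorem D (decidability).** *For an instrument with finitely many outcomes, given by Choi matrices with entries in $\mathbb Q(i)$, filter stability can be decided in time polynomial in the size of the input.*

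Section 8 gives applications, including the continuous-time result.

## 3. Preliminaries

"Homogeneous" will mean positively homogeneous of degree one. The definition of $S$ gives the following principle.

**(Z)** If a continuous homogeneous function $\psi\ge0$ on $S$ satisfies $\int\psi(W_n)=0$ for all $n\ge0$, then $\psi=0$.

We also use the minimality of the Jordan decomposition $X=X_+-X_-$.

**(J)** If $X=A-B$ with $A,B\ge0$, then $\|X\|\le\operatorname{tr}A+\operatorname{tr}B$. Equality holds if and only if $A=X_+$ and $B=X_-$.

The next lemma is the argument of Knill and Laflamme [KL].

**Lemma 1.** *Every encoding has the form*
$$J\Big(\bigoplus_j x_j\Big)=U\Big(0\oplus\bigoplus_j x_j\otimes\tau_j\Big)U^*,$$
*with $U$ unitary and $\tau_j$ states. Hence it is an isometry and has a CP left inverse of norm one, called a decoder. A bijective encoding is a $*$-isomorphism.*

*Proof.* By (J), $J$ preserves orthogonality of positive elements. Let $(K_{j,a})_a$ be Kraus operators for its restriction to $M_{k_j}$. Testing on orthogonal rank-one projections gives $K_{i,a}^*K_{j,b}=\delta_{ij}\lambda^{(j)}_{ab}1$. Diagonalizing each matrix $\lambda^{(j)}$ makes the Kraus operators multiples of isometries with orthogonal ranges, which is the stated form. Compression to the blocks followed by partial traces is a decoder. If $J$ is bijective, it has a positive inverse and so preserves pure states. Then each $\tau_j$ is pure and $J$ is multiplicative. ∎

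By (Z), every $W\in S$ preserves each $B(\mathcal H_i)$, so its Kraus operators preserve each $\mathcal H_i$. Let $W^\alpha$ be the restriction of $W$ to $B(\mathcal K_\alpha)$, and let $S_\alpha$ be the closure of $\{W^\alpha:W\in S\}$. Principle (Z) holds on $S_\alpha$ too. It shows that, for $A\in S_\alpha$, the number $p_\alpha(A)=\operatorname{tr}A\pi_i$ does not depend on $i\in\alpha$. Since $\sum_{i\in\alpha}\pi_i$ is faithful on $\mathcal K_\alpha$,
$$p_\alpha(A)\le\|A\|\le Cp_\alpha(A). \tag{5}$$

The next lemma replaces irreducibility.

**Lemma 2.** *If $A\in S_\alpha$ and $0\le X\in B(\mathcal K_\alpha)$ are nonzero, then $AWX\ne0$ for some $W\in S_\alpha$.*

*Proof.* Let $X_i$ be the compression of $X$ to $\mathcal H_i$. The Kraus operators on $\mathcal K_\alpha$ are block diagonal, so
$$\int\operatorname{tr}AW_nX=\sum_{i\in\alpha}\operatorname{tr}A\Phi^nX_i.$$
The Cesàro means of $\Phi^nX_i$ tend to $(\operatorname{tr}X_i)\pi_i$. Those of the right side therefore tend to $p_\alpha(A)\operatorname{tr}X$, which is positive by (5). ∎

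We also need a version of the mean selection estimate of [BGP] for general outcome spaces.

**Lemma 3.** *If $\alpha\ne\beta$, then $h_n:=\int(\|W_n^\alpha\|\,\|W_n^\beta\|)^{1/2}\le Ce^{-cn}$.*

*Proof.* Each $\mathbb P_{\pi_i}$ is shift invariant. For an event $F$ depending on the first $k$ outcomes, put $T_F=\int_FW_k$. The probability of seeing $F$, and then another such event $F'$ after a gap of length $n$, is $\operatorname{tr}T_{F'}\Phi^nT_F\pi_i$. Its Cesàro limit is $\mathbb P_{\pi_i}(F)\mathbb P_{\pi_i}(F')$, so $\mathbb P_{\pi_i}$ is ergodic.

The laws of distinct sectors are therefore mutually singular, and their Hellinger affinities $\int(p_\alpha(W_n^\alpha)p_\beta(W_n^\beta))^{1/2}$ tend to $0$. By (5), $h_n\to0$. Since $h_{n+m}\le h_nh_m$, the decay is exponential. ∎

## 4. The structure of one sector

Fix $\alpha$. In this section all maps in the semigroup act on $B(\mathcal K_\alpha)$. We write $W_n$ for $W_n^\alpha$ and $1$ for $P_\alpha$. Let $r$ be the least rank, as a linear map, of a nonzero element of $S_\alpha$.

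### An idempotent of minimal rank

**Lemma 4.** *There is an idempotent $E\in S_\alpha$ of rank $r$ such that $ES_\alpha E=\mathbb R_+H$, where $H$ is a compact group with identity $E$. For every nonzero $A\in S_\alpha E$ there is $B\in ES_\alpha$ with $BA=E$.*

*Proof.* Choose $A_0\in S_\alpha$ of rank $r$, with range $V$. Lemma 2, applied to $A_0$ and $A_0(1)$, gives $W$ with $A_0WA_0\ne0$. This product has rank $r$ by minimality. Hence $A_1=A_0W$ has range $V$ and is bijective on $V$, so $B(\mathcal K_\alpha)=V\oplus\ker A_1$.

The elements of $S_\alpha$ with range $V$ and kernel $\ker A_1$ form a semigroup $H'$, which embeds in $GL(V)$ by restriction. The set $H'\cup\{0\}$ is closed. Indeed, a nonzero limit has range contained in $V$, kernel containing $\ker A_1$, and rank at least $r$. Consequently $|\det h|_V|$ is bounded below on the unit sphere of $H'$, and
$$H=\{h\in H':|\det h|_V|=1\}$$
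is compact. A nonempty compact subsemigroup of a topological group is a group. Its identity $E$ is the projection onto $V$ along $\ker A_1$. Minimality of $r$ gives $ES_\alpha E=H'\cup\{0\}=\mathbb R_+H$.

Let $0\ne A\in S_\alpha E$. Lemma 2 gives $W$ with $EWA\ne0$, so $EWA=th$ with $t>0$ and $h\in H$. Take $B=t^{-1}h^{-1}EW$. ∎

Put $V=\operatorname{ran}E$ and $L=S_\alpha E=\{A\in S_\alpha:AE=A\}$, a closed cone. Define
$$\ell(A)=\frac{\operatorname{tr}A(1)}{\operatorname{tr}E(1)}.$$
On $S_\alpha$, the function $\ell$ is comparable to the norm and satisfies $\int\ell(W_nA)=\ell(A)$. The set $L_1=\{A\in L:\ell(A)=1\}$ is compact.

**Lemma 5 (minimum principle).** *Let $\phi:L\to\mathbb R$ be continuous and homogeneous, with $\int\phi(W_nA)\le\phi(A)$ for all $A\in L$ and all $n$. Then $\phi=\phi(E)\ell$.*

*Proof.* Let $m=\phi(A_0)$ be the minimum of $\phi$ on $L_1$, and put $\psi=\phi-m\ell\ge0$. Then $\int\psi(W_nA_0)\le\psi(A_0)=0$. By (Z), $\psi$ vanishes on $S_\alpha A_0$. By Lemma 4, $S_\alpha A_0=L$. ∎

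Let $X\in V$ be Hermitian. Lemma 5 applies to $A\mapsto\operatorname{tr}AX$. It also applies to $A\mapsto\|AX\|$, because $\int\|W_nY\|\le\int\operatorname{tr}W_n|Y|=\|Y\|$ for Hermitian $Y$. Therefore
$$\operatorname{tr}AX=\ell(A)\operatorname{tr}X,\qquad\|AX\|=\ell(A)\|X\|\qquad(A\in L). \tag{6}$$

### The algebra

The map $E$ need not preserve the trace, so the next lemma does not follow directly from (F1).

**Lemma 6.** *$V$ is the range of an encoding $J_0:\mathcal N_\alpha\to B(\mathcal K_\alpha)$ of some algebra $\mathcal N_\alpha$.*

*Proof.* We first show that $X_\pm\in V$ for every Hermitian $X\in V$. The function $\psi(W)=\operatorname{tr}W|X|-\|WX\|$ is nonnegative on $S_\alpha$. Since $W_nX=W_nEX$, (6) gives
$$\int\psi(W_n)=\|X\|-\|X\|\int\ell(W_nE)=0.$$
Hence $\psi(E)=0$ by (Z). Applying (J) to $X=EX_+-EX_-$ gives $EX_\pm=X_\pm$.

Now let $e=E^*(1)$. Define $\Theta X=e^{1/2}Xe^{1/2}\in B(\operatorname{ran}e)$, and $\Theta^-Y=e^{-1/2}Ye^{-1/2}$ for $Y\in B(\operatorname{ran}e)$. The Kraus operators of $E$ vanish on $\ker e$, so $E\Theta^-\Theta=E$. The map $E\Theta^-$ preserves the trace and has range $V$. The map $\Theta$ preserves the trace on $V$, since $\operatorname{tr}\Theta X=\operatorname{tr}EX$.

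It follows that $F=\Theta E\Theta^-$ is an idempotent channel on $B(\operatorname{ran}e)$ with range $\Theta V$. By (F1), $\Theta V$ is the range of an encoding $J_1$ of an algebra $\mathcal N_\alpha$. Let $D_1$ be a decoder of $J_1$, and put
$$J_0=E\Theta^-J_1,\qquad D_0=D_1\Theta.$$
Both maps are CP, and $J_0$ preserves the trace and has range $V$. Also $D_0J_0=D_1FJ_1=\mathrm{id}$. Thus $D_0|_V$ is the inverse of $J_0$, and it preserves the trace.

For Hermitian $x$ and $X=J_0x$, we use $X_\pm\in V$ to obtain
$$\|x\|\le\operatorname{tr}D_0X_++\operatorname{tr}D_0X_-=\|X\|\le\|x\|.$$
So $J_0$ is an encoding. ∎

Define
$$\mathcal J_\alpha=\{AJ_0:A\in L_1\},\qquad G_\alpha=\{D_0hJ_0:h\in H\}.$$
By (6), the elements of the compact set $\mathcal J_\alpha$ are encodings. By Lemma 4, $S_\alpha J=\mathbb R_+\mathcal J_\alpha$ for each $J\in\mathcal J_\alpha$. In particular these encodings are dark.

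By (6) again, $\ell$ is a continuous homomorphism from the compact group $H$ to $\mathbb R_{>0}$, so $H\subset L_1$. Hence $G_\alpha$ is a compact group of bijective encodings of $\mathcal N_\alpha$, that is, of $*$-automorphisms. For $g=D_0hJ_0$ we have $J_0g=hJ_0$, so $\mathcal J_\alpha G_\alpha=\mathcal J_\alpha$. Since $ES_\alpha E=\mathbb R_+H$,
$$BJ\in\mathbb R_+J_0G_\alpha\qquad(B\in ES_\alpha,\ J\in\mathcal J_\alpha). \tag{7}$$

*Proof of Theorem A, parts 1 and 2.* For part 1, it remains to show that $J,Jg\in\mathcal J_\alpha$ implies $g\in G_\alpha$. By Lemma 4 choose $B\in ES_\alpha$ with $BJ=J_0$. Then $J_0g=BJg\in\mathbb R_+J_0G_\alpha$ by (7), so $g\in G_\alpha$.

For part 2, let $J'$ be a dark encoding in $B(\mathcal K_\alpha)$. Nonnegative multiples of encodings form a closed set, so $S_\alpha J'$ consists of such multiples. Lemma 2 gives $W$ with $EWJ'\ne0$. Then $D_0EWJ'$ is a positive multiple of an encoding in $\mathcal N_\alpha$. Two darkly encoded algebras with this maximality property have the same dimension, and so are isomorphic by Lemma 1. ∎

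### Rigidity

The next lemma says that an encoded state determines its content up to $G_\alpha$, with a Lipschitz bound.

**Lemma 7.** *Let $J,J'\in\mathcal J_\alpha$, and let $R,R'$ be linear maps from a finite-dimensional normed space to $\mathcal N_\alpha$. Then*
$$\min_{g\in G_\alpha}\|R-gR'\|\le C\|JR-J'R'\|.$$

*Proof.* We first show that $B\in ES_\alpha$ with $BJ=J_0$ can be chosen with $\|B\|\le C_0$, uniformly in $J$. Suppose $BJ=J_0$. For $\tilde J\in\mathcal J_\alpha$ near $J$, (7) gives $B\tilde J=thJ_0$ with $t\ge1/2$ and $h\in H$. Then $t^{-1}h^{-1}B$ works for $\tilde J$. Compactness of $\mathcal J_\alpha$ and $H$ gives the uniform bound.

Choose such a $B$, and write $BJ'=tJ_0g$ with $t\ge0$ and $g\in G_\alpha$. Put $\varepsilon=\|JR-J'R'\|$. Applying $B$ gives $\|R-tgR'\|\le C_0\varepsilon$. Encodings are isometries, so
$$\big|\|R\|-\|R'\|\big|\le\varepsilon,\qquad\big|\|R\|-t\|R'\|\big|\le C_0\varepsilon.$$
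Hence $|1-t|\,\|R'\|\le(C_0+1)\varepsilon$, and $\|R-gR'\|\le(2C_0+1)\varepsilon$. ∎

### Contraction

Let $s_1(W)\ge s_2(W)\ge\cdots$ be the singular values of $W$ for the Hilbert–Schmidt norm $\|\cdot\|_2$, padded with zeros. Put
$$\omega_\alpha(W)=\|\wedge^{r+1}W\|_2^{1/(r+1)}=\big(s_1(W)\cdots s_{r+1}(W)\big)^{1/(r+1)},$$
where the norm of $\wedge^{r+1}W$ is the induced operator norm.

**Lemma 8.** $\int\omega_\alpha(W_n)\le Ce^{-cn}$.

*Proof.* For $A\in S_\alpha$ let $u(A)=\limsup_n\int s_{r+1}(W_nA)$. This function is homogeneous and vanishes on maps of rank at most $r$. It is Lipschitz, by (1) and because singular values are Lipschitz. The reverse Fatou lemma gives $u(A)\le\int u(W_kA)$ for all $k$.

Let $m$ be the maximum of $u/\ell$ on $S_\alpha\setminus\{0\}$, attained at $A_0$. Then $\psi=m\ell-u$ is nonnegative and $\int\psi(W_kA_0)\le0$. By (Z), $\psi=0$ on $S_\alpha A_0$. By Lemma 2, this set contains a nonzero map $EWA_0$, at which $u$ vanishes. So $m=0$.

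Taking $A=\mathrm{id}$ gives $\int s_{r+1}(W_n)\to0$. Since $\omega_\alpha(W)^{r+1}\le C\|W\|^rs_{r+1}(W)$, Hölder's inequality and (1) give $\int\omega_\alpha(W_n)\to0$. This sequence is submultiplicative, so it decays exponentially. ∎

**Lemma 9.** *For every $W\in S_\alpha$ there are $J'\in\mathcal J_\alpha$ and a CP map $R:B(\mathcal K_\alpha)\to\mathcal N_\alpha$ with $\|W-J'R\|\le C\omega_\alpha(W)$.*

*Proof.* We may assume $\|W\|=1$. The function $W\mapsto\max_{J\in\mathcal J_\alpha}\|WJ\|$ is continuous, and by Lemma 2 it is positive on the unit sphere of $S_\alpha$. It is therefore bounded below there by some $\kappa>0$. Choose $J,J'\in\mathcal J_\alpha$ with $WJ=tJ'$ and $t\ge\kappa$.

Fix a basis $x_1,\dots,x_r$ of $\mathcal N_\alpha$ and put $z_J=Jx_1\wedge\dots\wedge Jx_r$. By compactness, $\|z_J\|_2$ is bounded above and away from zero on $\mathcal J_\alpha$. For any $X$,
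$$t^r\|z_{J'}\|_2\,\operatorname{dist}_2(WX,\operatorname{ran}J')=\|(\wedge^{r+1}W)(X\wedge z_J)\|_2\le C\omega_\alpha(W)^{r+1}\|X\|.$$
Since $\omega_\alpha(W)\le C$, this gives $\operatorname{dist}(WX,\operatorname{ran}J')\le C\omega_\alpha(W)\|X\|$. If $D'$ is a decoder of $J'$, then $J'D'$ is a projection of norm one onto $\operatorname{ran}J'$. So $R=D'W$ works. ∎

## 5. Proof of Theorem A, part 3

For a CP map $W$ on $M_d$, let $\delta(W)$ be the infimum of $\|W-JR\|$ over all sectors $\alpha$, all $J\in\mathcal J_\alpha$ and all CP maps $R:M_d\to\mathcal N_\alpha$.

**Step 1: approximation at a fixed time.** We show that
$$\int\delta(W_n)\le Ce^{-cn}. \tag{8}$$
Write $W_n=W'W$, where $W=W_{\lfloor n/2\rfloor}$ and $W'$ is the product of the remaining maps. The two factors are independent under $\mu^{\otimes\mathbb N}$.

The norm of a linear map on $M_d$ is attained at a matrix $uv^*$ with $u,v$ unit vectors. Applying the Cauchy–Schwarz inequality to Kraus sums on such matrices gives, for $\|X\|\le1$,
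$$\|WX-P(WX)P\|\le2\big(\|W\|\operatorname{tr}[(1-P)W(1)]\big)^{1/2},$$
$$\|W'(P_\beta XP_\gamma)\|\le\big(\|W'^\beta\|\,\|W'^\gamma\|\big)^{1/2}.$$
Choose $\alpha$ maximizing $\|W'^\alpha\|$. In $W'WX$, replace $WX$ first by $P(WX)P$ and then by $P_\alpha(WX)P_\alpha$. Then apply Lemma 9 to $W'^\alpha$. We obtain
$$\delta(W_n)\le2\|W'\|\big(\|W\|\operatorname{tr}[(1-P)W(1)]\big)^{1/2}+C\|W\|\Big(\sum_{\beta\ne\gamma}\big(\|W'^\beta\|\|W'^\gamma\|\big)^{1/2}+\sum_\beta\omega_\beta(W'^\beta)\Big).$$
The terms with $\beta=\gamma\ne\alpha$ have been absorbed using the choice of $\alpha$. Now (8) follows from (1), (F2), the Cauchy–Schwarz inequality, and Lemmas 3 and 8.

**Step 2: matching consecutive times.** Let $\mathcal Z$ be the compact set of pairs $(J,R)$ as above with $\langle R\rangle=1$. For any $J$ and CP map $\tilde R$ we have $|\langle W\rangle-\langle\tilde R\rangle|\le\|W-J\tilde R\|$. Normalizing $\tilde R$ therefore gives
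$$\min_{(J,R)\in\mathcal Z}\|W-\langle W\rangle JR\|\le(1+d)\,\delta(W).$$
Choose a minimizer $(J_n,R_n)$ for $W_n$. Replacing it by $(J_ng^{-1},gR_n)$, with $g$ in the group of its sector, gives another minimizer. Inductively, choose $g$ so that $\|R_n-R_{n-1}\|$ is as small as possible, viewing both maps as taking values in $\bigoplus_\alpha\mathcal N_\alpha$. These choices minimize continuous functions over compact sets, so they can be made Borel functions of the first $n$ outcomes.

Write $\langle W_n\rangle T_{n+1}J_n=tJ'$, with $t\ge0$ and $J'$ in the same set $\mathcal J_\alpha$ as $J_n$. Since $\|T_{n+1}\|\le d$,
$$\|tJ'R_n-\langle W_{n+1}\rangle J_{n+1}R_{n+1}\|\le\varepsilon_n:=C\big(\delta(W_n)+\delta(W_{n+1})\big).$$
Applying $\langle\cdot\rangle$ gives $|t-\langle W_{n+1}\rangle|\le\varepsilon_n$. Hence
$$\langle W_{n+1}\rangle\,\|J'R_n-J_{n+1}R_{n+1}\|\le(1+d)\varepsilon_n.$$
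If $J'$ and $J_{n+1}$ belong to the same sector, we apply Lemma 7. If not, their ranges have orthogonal supports, and the last norm equals $\|R_n-R_{n+1}\|$. In both cases
$$\langle W_{n+1}\rangle\,\|R_n-R_{n+1}\|\le C\varepsilon_n.$$
Since $\langle W_{n+1}\rangle$ is the density of $\mathbb P$, (8) gives $\mathbb E\|R_{n+1}-R_n\|\le Ce^{-cn}$.

**Step 3: the limit.** It follows that $R_n$ converges almost surely to a CP map $R$, with $\mathbb E\|R_n-R\|\le Ce^{-cn}$. Normalized maps belonging to different sectors are at distance at least $2$. So the sector of $R_n$ is eventually a constant $\Gamma$, and $\mathbb P(J_n\notin\mathcal J_\Gamma)\le Ce^{-cn}$. Put $\hat W_n=W_n/\langle W_n\rangle$. By (8), $\mathbb E\|\hat W_n-J_nR_n\|\le Ce^{-cn}$, and (2) follows.

The same estimates give $\mathbb E|\operatorname{tr}\hat W_n\rho-\operatorname{tr}R\rho|\le Ce^{-cn}$. Since $\operatorname{tr}\hat W_n\rho$ is the density of $\mathbb P_\rho$ with respect to $\mathbb P$ on the first $n$ outcomes, $d\mathbb P_\rho/d\mathbb P=\operatorname{tr}R\rho$. Finally,
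$$\mathbb E_\rho\|\rho_n-J_n\xi^\rho\|\le\mathbb E|\operatorname{tr}R\rho-\operatorname{tr}\hat W_n\rho|+\mathbb E\|\hat W_n\rho-J_nR\rho\|\le Ce^{-cn}.\qquad∎$$

## 6. Proof of Theorem B

Let $\Pi_\alpha$ be the kernel of the chain on $\mathcal J_\alpha$. Extend a continuous function $f$ on $\mathcal J_\alpha$ homogeneously by $\tilde f(tJ)=tf(J)$. Then
$$\Pi_\alpha^nf(J)=\int\tilde f(W_nJ).$$
The kernel is Feller, so an invariant probability exists.

If $f$ is Lipschitz, so is $\tilde f$, and by (1) the functions $\Pi_\alpha^nf$ are uniformly Lipschitz. Their Cesàro means are therefore relatively compact in the uniform norm. Every limit point is $\Pi_\alpha$-invariant, hence constant by Lemma 5. The constant must equal $\chi(f)$ for every invariant probability $\chi$. Thus the invariant probability $\chi_\alpha$ is unique. By density of Lipschitz functions,
$$\frac1N\sum_{n<N}\Pi_\alpha^nf\to\chi_\alpha(f)\quad\text{uniformly, for every continuous }f. \tag{9}$$

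For $g\in G_\alpha$, the map $J\mapsto Jg$ commutes with $\Pi_\alpha$, so it preserves $\chi_\alpha$. Hence $\nu_\xi$ depends only on the orbit of $\xi$. The map $J\mapsto J\xi$ intertwines $\Pi_\alpha$ and $\Pi$. Thus $\nu_\xi$ is $\Pi$-invariant. By (9), it is the only invariant probability carried by the compact set $\mathcal J_\alpha\xi$.

For continuous $f$ on $\mathcal D$, the variables $f(\rho_{n+1})-\Pi f(\rho_n)$ are bounded martingale differences. Apply the law of large numbers to a countable dense set of such $f$. Almost surely, every limit point of the empirical measures is then $\Pi$-invariant. By (3), it is also carried by $\mathcal J_\Gamma\xi^\rho$. It therefore equals $\nu_{\xi^\rho}$.

If $\nu$ is invariant, integrating this convergence gives
$$\nu=\int\mathbb E_\rho[\nu_{\xi^\rho}]\,\nu(d\rho).$$
So $\nu$ is a mixture of the $\nu_\xi$. By Lemma 7, applied to maps defined on $\mathbb C$, the map $J\xi\mapsto G_\alpha\xi$ is well defined and continuous. The mixing measure on the orbit space must be the image of $\nu$ under this map. Invariant probabilities are thus in affine bijection with probabilities on the orbit space, and the extreme ones are exactly the $\nu_\xi$. ∎

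## 7. Proofs of Theorems C and D

**(a) ⇒ (c).** Put $\tau_n=J_n(1)\in\mathcal D$, and define
$$N_nX=W_nX-(\operatorname{tr}W_nX)\,\tau_n.$$
The range of $J_nR$ lies in $\mathbb C\tau_n$, so $\|N_n\|\le2\|W_n-\langle W_n\rangle J_nR\|$. By (2),
$$\int\|N_n\|\le Ce^{-cn}. \tag{10}$$
For every state $\rho$ we have $\mathbb E_\rho\|\rho_n-\tau_n\|=\int\|N_n\rho\|$. If $\rho\le\lambda\hat\rho$, then $\lambda\ge1$ and $\mathbb P_\rho\le\lambda\mathbb P_{\hat\rho}$. The triangle inequality gives (c).

**(c) ⇒ (b) ⇒ (d) ⇒ (a).** The first implication is immediate. If $\rho,\sigma$ is a dark pair, then $\|\rho_n-\sigma_n\|=2$ under their common law, so both cannot approach the same $\hat\rho_n$. If $\mathcal N_\alpha\ne\mathbb C$, it has two orthogonal states, and their images under any $J\in\mathcal J_\alpha$ form a dark pair.

**(a) ⇒ (e).** By construction, $\mathcal O$ is spanned by the matrices $W^*(1)$ with $W\in S$. Likewise $\mathcal C$ is spanned by the products $K^*K'$, where $K,K'$ are Kraus operators of the same $W\in S$. To pass from finite products to their limits here, choose Kraus representations with $d^2$ terms and extract convergent subsequences.

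Under (a), write $RX=\operatorname{tr}(eX)$ with a random matrix $e\ge0$. Then $\operatorname{tr}e=d$. Also $\mathbb Ee=1$, because $\operatorname{tr}(e\rho)$ is a probability density for every $\rho$. By (2), almost surely every limit point of $\hat W_n$ is an element of $S$ of the form $X\mapsto\operatorname{tr}(eX)\tau$, with $\tau$ a state. Hence $e\in\mathcal O$.

This limit has Kraus operators $K_{ab}=\tau^{1/2}E_{ab}e^{1/2}$, where $E_{ab}$ are the matrix units. They satisfy $\sum_aK_{ab}^*K_{ab'}=e^{1/2}E_{bb'}e^{1/2}$. Hence
$$eM_de\subset\mathcal C\quad\text{almost surely}. \tag{11}$$
Define $M(Z)=d\,\mathbb E[eZe]$. Then $M\in\mathsf V$ and $\operatorname{ran}M\subset\mathcal C$. The Cauchy–Schwarz and Jensen inequalities give
$$\langle Z,MZ\rangle=d\,\mathbb E\|e^{1/2}Ze^{1/2}\|_2^2\ge\mathbb E|\operatorname{tr}eZ|^2\ge|\operatorname{tr}Z|^2=\langle Z,\Omega Z\rangle.$$
This proves (e). We note that the Frobenius norm of $M$ is at most $d\,\mathbb E\operatorname{tr}e^2\le d^3$.

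**(e) ⇒ (d).** We prove a quantitative version. Let $Q$ be the orthogonal projection onto $\mathcal C^\perp$, and put
$$\varphi(M)=\max\{\lambda_{\max}(QMQ),\ \lambda_{\max}(\Omega-M)\}.$$
An operator as in (e) has $\varphi(M)\le0$. We claim that
$$\text{if a dark pair exists, then }\ \varphi(M)\ge\frac1{2d}\ \text{ for all }M\in\mathsf V. \tag{12}$$

Let $\rho=\sum_au_au_a^*$ and $\sigma=\sum_bv_bv_b^*$ be a dark pair. By (Z), for every $W\in S$ the matrices $W\rho$ and $W\sigma$ have equal traces and orthogonal supports. The first property says that $\operatorname{tr}o\rho=\operatorname{tr}o\sigma$ for $o\in\mathcal O$. The second says that $u_av_b^*\in\mathcal C^\perp$ for all $a,b$.

For $M:Z\mapsto oZo'$ we have
$$\sum_{a,b}\langle u_av_b^*,M(u_av_b^*)\rangle=\operatorname{tr}(o\rho)\operatorname{tr}(o'\sigma),$$
which is unchanged when $\sigma$ is replaced by $\rho$. By linearity the left side has this invariance for every $M\in\mathsf V$. Since $\sum\|u_av_b^*\|_2^2=\sum\|u_au_b^*\|_2^2=1$,
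$$\lambda_{\max}(QMQ)\ge\sum_{a,b}\langle u_av_b^*,M(u_av_b^*)\rangle=\sum_{a,b}\langle u_au_b^*,M(u_au_b^*)\rangle\ge\operatorname{tr}\rho^2-\lambda_{\max}(\Omega-M).$$
As $\operatorname{tr}\rho^2\ge1/d$, this proves (12).

**(a) ⇒ (g).** Define $\Lambda_nf(\rho)=\int(\operatorname{tr}W_n\rho)f(\tau_n)$. These operators are uniformly bounded on $C^{1/2}$ and take values in the finite-dimensional space of affine functions.

Let $f$ have Hölder constant at most $1$, and drop the index $n$ from $W_n$, $N_n$ and $\tau_n$. Then $(\Pi^n-\Lambda_n)f$ is the integral of
$$k(\rho)=a\,\big[f(\tau+N\rho/a)-f(\tau)\big],\qquad a=\operatorname{tr}W\rho,$$
with $k(\rho)=0$ if $a=0$. Clearly $|k|\le(\|W\|\|N\|)^{1/2}$.

Let $\sigma$ be a state with $b=\operatorname{tr}W\sigma\le a$, and put $h=\|\rho-\sigma\|$. Then $a-b\le\|W\|h$. If $b>0$, it follows that $\|N\rho/a-N\sigma/b\|\le2\|W\|\|N\|h/(ab)$. Therefore
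$$|k(\rho)-k(\sigma)|\le(a-b)\Big(\frac{\|N\|}a\Big)^{1/2}+b\,\Big\|\frac{N\rho}a-\frac{N\sigma}b\Big\|^{1/2}\le3\big(\|W\|\|N\|h\big)^{1/2}.$$
If $b=0$, the second term is absent and the same bound holds. By (1), (10) and the Cauchy–Schwarz inequality,
$$\|\Pi^n-\Lambda_n\|_{C^{1/2}\to C^{1/2}}\le Ce^{-cn}. \tag{13}$$
This proves (g). The same computation with an arbitrary fixed $\tau$ shows that $\Pi$ is bounded on $C^{1/2}$ for every instrument.

**(g) ⇒ (f) ⇒ (a).** Under (g), the fixed space of the adjoint of $\Pi$ is finite-dimensional. Distinct ergodic probabilities are mutually singular, hence linearly independent, so (f) holds. If $\mathcal N_\alpha\ne\mathbb C$, the $G_\alpha$-invariant function $\operatorname{tr}\xi^2$ takes a continuum of values. Theorem B then gives a continuum of ergodic probabilities.

**The last assertion of Theorem C.** If (a) holds and the invariant state is unique, there is one sector, and Theorem B gives uniqueness of $\nu$. Conversely, uniqueness of $\nu$ implies (f). It also implies uniqueness of the invariant state, because any invariant state $\pi$ is the barycentre of a Cesàro limit point of $\delta_\pi\Pi^n$.

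Suppose this is the case. By (F2) and the Perron–Frobenius theorem [EHK], the eigenvalues of $\Phi$ of modulus one are the $q$-th roots of unity, and they are simple. On affine functions $\Pi$ acts as $\Phi^*$. Hence $\frac1q\sum_{j<q}\Pi^{m+j}\Lambda_nf$ is within $Ce^{-cm}\|f\|_{C^{1/2}}$ of a constant. By (13), the powers of $\Pi$ are uniformly bounded, and $\frac1q\sum_{j<q}\Pi^{m+n+j}f$ is within $C(e^{-cm}+e^{-cn})\|f\|_{C^{1/2}}$ of the same constant. Integration against $\nu$ identifies the constant with $\nu(f)$ up to this error. Taking $m\in\{n,n+1\}$ gives (4). ∎

**Proof of Theorem D.** The Kraus space of a CP map is read off from the columns of its Choi matrix. So each of $\mathcal O$ and $\mathcal C$ is the smallest subspace containing $1$ and invariant under polynomially many explicit linear maps with entries in $\mathbb Q(i)$. To compute a basis, apply these maps to the current basis and keep each new linearly independent vector. Only words of length less than $d^2$ occur, so all numbers have polynomial size. Thus $Q$ and the orthogonal projection $\mathsf p$ from the self-adjoint operators onto $\mathsf V$ can be computed exactly in polynomial time.

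The function $\varphi\circ\mathsf p$ is convex and $1$-Lipschitz for the Frobenius norm, and it can be evaluated to any prescribed precision in polynomial time. Its minimum on the ball of radius $d^3$ is at most $0$ if the filter is stable. By (12), it is at least $1/(2d)$ otherwise. The ellipsoid method minimizes such a function on a ball, to additive error $1/(8d)$, in polynomial time [GLS, Section 4.3]. This distinguishes the two cases. ∎

## 8. Examples and applications

### Every algebra and every group occurs

Let $\mathcal N\subset M_d$ be a block-diagonal algebra with $d=\sum_jk_j$, let $E$ be the pinching onto it, and let $G$ be a compact group of automorphisms of $\mathcal N$. Take $T_g=gE$, with $g$ Haar distributed. There is one sector, and $S=\mathbb R_+\mathrm{id}\cup\mathbb R_+GE$. The construction of Section 4 returns $(\mathcal N,G)$.

For example, take $\mathcal N=M_2\oplus M_2$ and $G=\operatorname{Aut}\mathcal N$. Then $\Phi$ is completely depolarizing, yet one qubit and one classical bit survive for ever, given the record.

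### Perfect measurements

If every $T\in\operatorname{supp}\mu$ has one Kraus operator, so does the idempotent of Lemma 4. Its range is then $B(\mathcal U)$ for a subspace $\mathcal U$, and $\mathcal N_\alpha$ is a full matrix algebra. By (6), $\mathcal U$ is dark in the sense of [MK]. Conversely, a dark subspace of dimension at least two supports a dark pair. So condition (a) is the purification condition, and *purification is decidable in polynomial time*.

### Hidden Markov chains

Let $p_{ij}(y)$ be the probability of moving from state $i$ to state $j$ while emitting the letter $y$ from a finite alphabet. The classical filter is the trajectory of the instrument
$$T_yX=\sum_{i,j}p_{ij}(y)X_{ii}E_{jj}.$$
Here $\mathcal O$ consists of diagonal matrices and is spanned by the functions $i\mapsto\Pr_i(w)$, where $w$ ranges over words. Say that $i$ and $j$ *merge* if they can reach a common state while emitting a common word. Then $\mathcal C$ is spanned by the $E_{ij}$ for which $i$ and $j$ merge.

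**Corollary E.** *The filter of a finite hidden Markov chain is stable if and only if, for each state $i$, there is a nonnegative $f\in\mathcal O$ with $f(i)=1$ that vanishes on every state that does not merge with $i$.*

*Proof.* Suppose the filter is stable. Since $\mathbb Ee=1$, there is a realization of $e\in\mathcal O$ that satisfies (11) and has $e_{ii}>0$. Then $f=e/e_{ii}$ works.

Conversely, let $\rho,\sigma$ be a dark pair and choose $i$ with $\rho_{ii}>0$. Then $\sigma_{jj}=0$ for every $j$ that merges with $i$. A function $f$ as in the statement would give $\operatorname{tr}f\rho>0=\operatorname{tr}f\sigma$, contradicting $\mathbb P_\rho=\mathbb P_\sigma$. ∎

For irreducible chains, stability is equivalent to the Kochman–Reeds condition [CvH]. Blackwell's unique ergodicity problem therefore reduces to linear programming.

### Noisy detectors

Call an instrument *detectable* if $\mathbb P_\rho=\mathbb P_\sigma$ implies $\Phi^n(\rho-\sigma)\to0$. Stability always implies detectability: for such a pair $\Phi^n(\rho-\sigma)=\int N_n(\rho-\sigma)$, and (10) applies.

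The converse holds when all $T\in\operatorname{supp}\mu$ have the same Kraus space. An example is a finite instrument $T_y=\sum_j\eta_{yj}K_j\cdot K_j^*$ with all $\eta_{yj}>0$. In this situation $W_n$ and $\Phi^n$ have the same Kraus space. For a dark pair, $\Phi^n\rho$ and $\Phi^n\sigma$ are therefore orthogonal for all $n$, which contradicts detectability.

We finish with the continuous-time version. Let
$$\mathcal LX=KX+XK^*+\sum_{j=1}^mL_jXL_j^*,\qquad K+K^*=-\sum_jL_j^*L_j,$$
and let $\mathcal R_jX=L_jX+XL_j^*$. Homodyne detection with efficiencies $\eta_j\in[0,1]$ is described by
$$dW_t=\mathcal LW_t\,dt+\sum_j\sqrt{\eta_j}\,\mathcal R_jW_t\,dY^j_t,\qquad W_0=\mathrm{id}.$$
Under Wiener measure for $Y$, with expectation $\mathbf E$, the maps $W_t$ are CP, have stationary independent multiplicative increments, and satisfy $\mathbf EW_t=e^{t\mathcal L}$. The physical law $\mathbb P_\rho$ of $Y$ has density $\operatorname{tr}W_t\rho$, and $\rho_t=W_t\rho/\operatorname{tr}W_t\rho$ solves the stochastic master equation [BG].

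The following is a quantum analogue of van Handel's detectability theorem for finite-state filters [vH2].

**Corollary F.** *Suppose $\eta_j<1$ for all $j$. The filter is stable if and only if $\mathbb P_\rho=\mathbb P_\sigma$ implies $e^{t\mathcal L}(\rho-\sigma)\to0$. In that case $\mathbb E_\rho\|\rho_t-\hat\rho_t\|\le C\lambda e^{-ct}$ whenever $\rho\le\lambda\hat\rho$.*

*Proof.* The law of $W_1$ defines an instrument. Suppose it is stable. Write $W_t=W_{n,t}W_n$ with $n=\lfloor t\rfloor$, and let $\tau_t$ be the state proportional to $W_{n,t}\tau_n$. Then
$$\|W_t-\tau_t\operatorname{tr}W_t(\cdot)\|\le2\|W_{n,t}\|\,\|N_n\|.$$
By independence and (10), the right side has expectation at most $Ce^{-ct}$. The stated bound follows as in the proof of (c). Thus stability in continuous time is equivalent to stability of this instrument, and it implies detectability.

It remains to show that a dark pair $\rho,\sigma$ violates detectability. The function $t\mapsto\mathbf E\|W_t(\rho-\sigma)\|$ is nonincreasing and equals $2$ at integer times, so it is constant. By (J), $W_t\rho$ and $W_t\sigma$ are almost surely orthogonal for each $t$.

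Let a bar denote entrywise complex conjugation. Put $A_j=L_j\otimes1$ and $B_j=1\otimes\bar L_j$. Itô's formula gives
$$\mathbf E\big[W_t\rho\otimes\overline{W_t\sigma}\big]=e^{t\mathcal L_\eta}(\rho\otimes\bar\sigma),$$
where
$$\mathcal L_\eta X=K_\eta X+XK_\eta^*+\sum_j\Big[(1-\eta_j)\big(A_jXA_j^*+B_jXB_j^*\big)+\eta_j(A_j+B_j)X(A_j+B_j)^*\Big]$$
and $K_\eta=K\otimes1+1\otimes\bar K+\sum_j\eta_jA_jB_j$.

Let $\mathcal U_\eta$ be the span of the ranges of $e^{t\mathcal L_\eta}(\rho\otimes\bar\sigma)$ for $t\ge0$. The semigroup is CP, so $\mathcal U_\eta$ is the smallest subspace $\mathcal U$ containing $\operatorname{ran}(\rho\otimes\bar\sigma)$ for which $B(\mathcal U)$ is $\mathcal L_\eta$-invariant.

For a generator $X\mapsto K'X+XK'^*+\sum_kC_kXC_k^*$, the space $B(\mathcal U)$ is invariant if and only if $\mathcal U$ is invariant under $K'$ and every $C_k$. To see the nontrivial direction, apply the generator to the projection onto $\mathcal U$. Compression to $\mathcal U^\perp$ gives invariance under the $C_k$, and the off-diagonal block then gives invariance under $K'$.

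When all $\eta_j<1$, this condition says that $\mathcal U$ is invariant under all $A_j$, all $B_j$ and $K\otimes1+1\otimes\bar K$. It does not involve $\eta$, so $\mathcal U_\eta=\mathcal U_0$.

Let $w=\sum_i|i\rangle\otimes|i\rangle$, so that $\langle w,(X\otimes\bar X')w\rangle=\operatorname{tr}XX'$ for Hermitian $X,X'$. Orthogonality of $W_t\rho$ and $W_t\sigma$ for all $t$ gives $w\perp\mathcal U_\eta$. Hence $w\perp\mathcal U_0$, which says that $e^{t\mathcal L}\rho$ and $e^{t\mathcal L}\sigma$ are orthogonal for all $t$. So the model is not detectable. ∎
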